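# The Heston American put at zero variance: differentiability of the exercise price, exact contact laws, and a pinning threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the exercise surface of the finite-maturity American put in the Heston model meets the plane of zero variance. No Feller condition is imposed. The delta and theta are continuous up to that plane. For dividend rates below an explicit threshold, the zero-variance exercise price $B(t)$ is $C^{1,\alpha}$ with $B'>0$, and we find the exact asymptotics of the surface and of the delta for every Feller ratio. When the Feller condition fails, the contact exponent depends on time through the speed $B'/B$. At and above the threshold, $B$ is constant near maturity.

## 1. Introduction

Consider the Heston model

$$dS=(r-\delta)S\,dt+S\sqrt V\,dW^1,\qquad dV=\kappa(\theta-V)\,dt+\sigma\sqrt V\,dW^2,\qquad d\langle W^1,W^2\rangle=\rho\,dt,$$

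with $r,\kappa,\theta,\sigma>0$, $\delta\ge0$ and $|\rho|<1$. Let $P(t,s,v)$, $t\in(-\infty,T]$, be the price of the American put with strike $K$ and maturity $T$. Exercise is optimal exactly when $s\le b(t,v)$. Put

$$B(t)=b(t,0),\qquad \beta=2\kappa\theta/\sigma^2,\qquad \bar\rho=\sqrt{1-\rho^2}.$$

The Feller condition is $\beta\ge1$.

### Previous results

Lamberton and Terenzi [LT] proved monotonicity in $v$, positivity of $b$, the early exercise premium formula and a weak form of smooth fit. Nguyen and Chau [NC] obtained interior Sobolev regularity and smooth fit when $\beta\ge1$. The strongest results are in two recent papers, both of which assume $\delta\le r$.

* For finite maturity, Jeon, Kim and Oh [JKO] proved that $b$ is $C^\infty$ for $v>0$, continuous up to $v=0$, and locally Lipschitz in $t$ up to $v=0$. They showed that $(B-b)/v\to\infty$ and that $P_v$ is discontinuous at $(t,B(t),0)$. They bounded $B-b$ above by multiples of $v^{1/2}$, $(v\log(1/v))^{1/2}$ and $v^{\beta/(1+\beta)}$ for $\beta>1$, $\beta=1$ and $\beta<1$.
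* For the *perpetual* put, Kim, Jeon and Oh [KJO] found exact equivalents of $B-b$ in the three regimes.

Three finite-maturity problems are left open in [JKO]: the continuity of $P_s$ at zero variance, the differentiability of $B$, and exact equivalents of $B-b$. We solve all three, and we find the exact range of dividend rates for which the resulting picture holds at all times.

### Results

**Theorem 1.** For all parameters, $P$ is locally Lipschitz on $\{t<T,\ s>0,\ v\ge0\}$, and $P_t$ and $P_s$ exist and are continuous on this set. Moreover $b$ is continuous at $v=0$, $\delta B\le rK$, and

$$P(t,B(t),v)=K-B(t)+\frac{rK-\delta B(t)}{\kappa\theta}\,v+o(v).$$

Call $t<T$ *free* if $\delta B(t)<rK$, and *pinned* if $\delta B(t)=rK$.

**Theorem 2.** Let $\delta_*=r+\rho\sigma+\sqrt{\sigma^2+2\kappa\theta}$, so that $\delta_*>r$. If $\delta<\delta_*$, every $t<T$ is free. If $\delta\ge\delta_*$, then $B(t)=rK/\delta$ for all $t$ close to $T$.

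**Theorem 3.** On each compact interval of free times, $B\in C^{1,\alpha}$ for some $\alpha>0$, and $B'>0$. Moreover

$$B'(t_0)=\lim\frac{-P_t}{1+P_s}$$

as $(t,s,v)\to(t_0,B(t_0),0)$ within the continuation region. If $\delta\le r$, the exercise surface, including its edge, is a $C^1$ surface with boundary, tangent to $\{v=0\}$ along the edge.

For the last theorem, fix a free time $t$ and set

$$m=\frac{2}{\sigma\bar\rho}\Big(r-\delta-\frac{\rho\kappa\theta}{\sigma}-\frac{B'(t)}{B(t)}\Big),\qquad f_0=\frac{2(rK-\delta B(t))}{\sigma\bar\rho},\qquad N=\frac{\beta^2+m^2}{\beta}\int_0^\pi e^{m\vartheta}\sin^\beta\vartheta\,d\vartheta .$$

With $y=\bar\rho v/\sigma$, define the boundary gap and the excess delta by

$$g(y)=\log\frac{B(t)}{b(t,v)},\qquad a(R)=s\big(1+P_s(t,s,0)\big)\Big|_{s=B(t)e^R}.$$

**Theorem 4.** The following hold as $y\downarrow0$ and $R\downarrow0$.

(i) If $\beta>1$, then

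$$g(y)\sim y\Big(\frac{(\beta-1)^2}{N}\log\frac1y\Big)^{\frac1{\beta-1}},\qquad a(R)\sim\frac{f_0}{\beta-1}\Big(\frac{(\beta-1)^2}{N}\log\frac1R\Big)^{-\frac1{\beta-1}}.$$

(ii) If $\beta=1$, then $N=1+e^{\pi m}$. With $H=\lim_{\varepsilon\downarrow0}\big(N^{-1}\int_\varepsilon^{\pi-\varepsilon}\frac{e^{m\vartheta}}{\sin\vartheta}\,d\vartheta+\log\varepsilon\big)$,

$$g(y)\sim e^{1-H-1/N}\,y\,e^{\sqrt{(2/N)\log(1/y)}},\qquad a(R)\sim f_0\,e^{H-1}\sqrt{\tfrac2N\log\tfrac1R}\;e^{-\sqrt{(2/N)\log(1/R)}}.$$

(iii) If $\beta<1$, let $\gamma\in(0,1-\beta)$ be the unique solution of $\sin\pi(\beta+\gamma)=e^{\pi m}\sin\pi\gamma$. There are $A_1,A_2\in(0,\infty)$, depending on $t$, such that

$$g(y)\sim A_1\,y^{\beta/(\beta+\gamma)},\qquad a(R)\sim A_2\,R^\gamma .$$

Setting $B'=0$ in the formulas for $g$ gives the perpetual laws of [KJO]. Since in fact $B'>0$, the exponent in (iii) differs from the perpetual exponent at every free time. We do not prove higher smoothness of $B$, and the amplitudes in (iii) are not explicit.

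### Method and credit

At $v=0$, time and space scale alike, so $P_t$ is not a lower-order term. The main step is a boundary Harnack principle for $P_t/(1+P_s)$ at the tip of a cusp of unknown shape. Its proof uses the option price itself as the barrier (Lemma 4.2).

The use of boundary Harnack principles for free boundaries goes back to [AC]. The nondegeneracy and directional monotonicity arguments are probabilistic versions of those in [C]. Speed-dependent exponents occur for critical nonlocal obstacle problems in [FRS]. The function $w_x-w$, vertical averaging and an explicit adjoint kernel are also used in [KJO].

Pointwise smooth fit is stated in [LT] also at $v=0$. Its proof needs the variance to return immediately to its initial value, which fails at $v=0$ when $\beta\ge1$, so we do not use it. The only result we use from [JKO] or [KJO] is the interior smoothness of $b$, for the last sentence of Theorem 3.

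## 2. Preliminaries

We use the following facts from [LT, Propositions 4.1, 4.5, 4.10].

* $P$ is continuous, positive for $t<T$, nonincreasing in $t$, nondecreasing in $v$, and nonincreasing and convex in $s$.
* $0<b<K$. The function $b$ is nondecreasing in $t$ and nonincreasing in $v$.
* If $P_e$ is the European price, then $P=P_e+\mathbb E\int_0^{T-t}e^{-ru}(rK-\delta S_u)1_{\{S_u\le b(t+u,V_u)\}}\,du$.

We also use that $e^{-(r-\delta)u}S_u$ is a martingale [AP]. The first time $\tau$ at which the process reaches the exercise region or maturity is optimal [PS].

### Coordinates

Put $x=\log s-\rho v/\sigma$ and $y=\bar\rho v/\sigma$. Thus $s=e^{x+\omega y}$, where $\omega=\rho/\bar\rho$. Multiply time by $\sigma\bar\rho/2$, keeping the letters $t,T$.

The state space is $\Omega=\{z=(t,x,y):t<T,\ y\ge0\}$, with its relative topology. The process $Z_u=(t+u,X_u,Y_u)$ has discounted generator

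$$\mathcal A=\partial_t+y\Delta+(m_0+c_1y)\partial_x+(\beta-c_2y)\partial_y-c_3,\qquad m_0=\frac2{\sigma\bar\rho}\Big(r-\delta-\frac{\rho\kappa\theta}\sigma\Big).$$

Here $\Delta=\partial_x^2+\partial_y^2$, $c_1\in\mathbb R$ and $c_2,c_3>0$. Define

$$w=P-K+s\ge0,\qquad f=\frac{2(rK-\delta s)}{\sigma\bar\rho},\qquad \ell(t,y)=\log b-\omega y.$$

The continuation region is $\mathcal C=\{w>0\}=\{x>\ell\}$, and $\mathcal E=\Omega\setminus\mathcal C$. An *edge point* is a point $(t_0,\ell(t_0,0),0)$.

We write $Q_R(z)$ for the open cube of centre $z$ and half-side $R$, intersected with $\{y\ge0\}$. The exit time from a set $Q$ is $\eta_Q$. Constants $c,C$ are locally uniform in $\Omega$ and independent of the small scale $R$.

### Solutions

For locally bounded Borel functions $U,G$, we say that $\mathcal AU=G$ in an open set $O\subset\Omega$ if

$$U(z)=\mathbb E_z\Big[e^{-c_3\eta}U(Z_\eta)-\int_0^\eta e^{-c_3u}G(Z_u)\,du\Big]\tag{2.1}$$

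for every stopping time $\eta$ up to which $Z$ stays in a fixed compact subset of $O$. The premium formula gives

$$\mathcal Aw=f1_{\mathcal C}\quad\text{in }\Omega .$$

In $\{y>0\}$, solutions are strong $W^{2,1}_{p,\rm loc}$ solutions for all $p<\infty$. The classical interior estimates and Harnack inequality [L] apply, uniformly on cubes whose size is a fixed small multiple of their height.

Dilation by $1/R$ about a point of $\{y=0\}$ turns $R\mathcal A$ into the operator $\mathcal A_R$ in which $c_1,c_2,c_3$ are multiplied by $R$. By Girsanov's theorem, the law of the $\mathcal A_R$-diffusion, stopped on leaving a bounded set, converges in total variation to that of the $\mathcal A_0$-diffusion.

A star denotes the formal adjoint for Lebesgue measure on $\{y>0\}$.

**Lemma 2.1.** Let $\phi=y^{\beta-1}\phi_0$, where $\phi_0\in C_c^\infty(\Omega)$ need not vanish on $\{y=0\}$. Then $\int w\,\mathcal A^*\phi=\int_{\mathcal C}f\phi$.

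*Proof.* The process $Y$ is reversible for the weight $\varpi(y)=y^{\beta-1}e^{-c_2y}$. Given $Y$, the increment $X_u-X_0$ is Gaussian, with parameters depending only on $u$ and $\int_0^uY$. Hence the semigroup $T_u$ of $Z$ is dual, for $\varpi\,dz$, to the semigroup $\hat T_u$ obtained by reflecting $t$ and $x$.

Integrate the identity

$$e^{-c_3h}T_hP-P=-\int_0^he^{-c_3u}T_u(f1_{\mathcal E})\,du$$

against $\phi/h$, move the semigroups onto $\phi/\varpi$, and let $h\to0$. The functions $P$ and $f1_{\mathcal E}$ are bounded, and $\hat T$ is strongly continuous on $L^1(\varpi\,dz)$. We obtain $\int P\mathcal A^*\phi=-\int_{\mathcal E}f\phi$. For the smooth function $s-K$, integrate by parts. ∎

### Exit estimates

Let $Q=Q_R(z)$. Itô's formula for $|Z-z|^2$ gives, for any stopping time $\eta$,

$$\mathbb P_z(\eta_Q\le\eta)\le C(y+R)R^{-2}\,\mathbb E_z[\eta\wedge\eta_Q].\tag{2.2}$$

The mean time for $Y$ to reach a small height $h$ from below is at most $2h/\beta$. Hence, if $y\le\varepsilon R$ and $\varepsilon<1$,

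$$\mathbb P_z(Y\text{ reaches }\varepsilon R\text{ before }\eta_Q)\ge1-C\varepsilon.\tag{2.3}$$

Suppose that $z\in\mathcal C$, and that $s<K$ and $f\ge f_1>0$ on $Q$. Then

$$0\le w(z)\le\sup_Qw\cdot\mathbb P_z(\eta_Q<\tau)-cf_1\mathbb E_z[\tau\wedge\eta_Q].$$

So (2.2) gives

$$f_1\le C(y+R)R^{-2}\sup_{Q}w.\tag{2.4}$$

This also holds, uniformly, for cubes cut off at time $T$.

**Lemma 2.2 (Harnack inequality up to $y=0$).** Let $z_0\in\{y=0\}$ and $0<\lambda<1$. Let $U\ge0$ be bounded, with $|\mathcal AU|\le G_0$ in $Q_{2R}(z_0)$. If $z,z'\in\overline{Q_R(z_0)}$ and $t'\ge t+\lambda R$, then

$$U(z')\le C_\lambda\,(U(z)+RG_0).$$

Consequently, bounded solutions with bounded right-hand side satisfy scale-invariant local Hölder estimates up to $y=0$.

*Proof.* Rescale so that $R=1$ and $U(z)+G_0\le1$. By (2.1) and (2.3), some point of $Q_{\lambda/4}(z)$ of height at least $c_\lambda$ has $U\le C$. Interior Harnack chains, descending through dyadic heights, then give $U\le Cy^{-n}$ on $Q_{\lambda/2}(z')\cap\{y>0\}$, for a fixed $n$.

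Let $\mu(d)=\sup_{Q_d(z')}U$. Start the process at a point of $Q_d(z')$. Stop it when $Y\ge\varepsilon d'$, or when it leaves the cube of half-side $d'$ about its starting point. By (2.3),

$$\mu(d)\le C(\varepsilon d')^{-n}+C'\varepsilon\,\mu(d+d')\qquad(d+d'\le\lambda/2).$$

Choose $C'\varepsilon=2^{-n-1}$ and iterate with $d'=2^{-j}\lambda/8$, $j\ge0$. Since $\mu$ is bounded, this gives $\mu(\lambda/4)\le C$.

Applying the inequality to $\sup U-U$ and $U-\inf U$ gives decay of oscillation at points of $\{y=0\}$. Together with the interior estimate, this gives the Hölder estimate. ∎

## 3. Proof of Theorem 1

**Lemma 3.1.** The function $w$ is locally Lipschitz in $(t,x)$, locally uniformly in $y\ge0$. In $\mathcal C$, the derivatives $D=w_x$ and $\Theta=-w_t$ exist and are continuous. They satisfy

$$\mathcal AD=f_x\le0,\qquad \mathcal A\Theta=0,\qquad D\ge w>0,\qquad 0\le\Theta\le CD.$$

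Moreover $\Theta>0$ in $\mathcal C\cap\{y>0\}$.

*Proof.* The Lipschitz bound in $x$ follows from convexity in $s$.

The bound in $t$ is in [JKO] for $\delta\le r$. We give the argument for all $\delta$, in the original time unit. By Jensen's inequality, $e^{-ru}(K-S_u)^++rKu$ is a submartingale. Truncating an optimal stopping time therefore gives

$$0\le P(t-h,\cdot)-P(t,\cdot)\le P_e(t-h,\cdot)-P_e(t,\cdot)+rKh .$$

Given $W^2$, the variable $\log S_u$ is Gaussian with variance $\bar\rho^2I_u$, where $I_u=\int_0^uV$. Itô's formula for smooth convex approximations of the payoff thus bounds the European increment by

$$C\int_{T-t}^{T-t+h}\big(1+\mathbb E[V_uI_u^{-1/2}]\big)\,du.$$

The integrand is bounded locally uniformly in $u>0$ and $v\ge0$, because the Cox–Ingersoll–Ross bond formula gives $\mathbb Ee^{-\lambda I_u}\le Ce^{-c\sqrt\lambda}$.

The coefficients of $\mathcal A$ do not depend on $(t,x)$. By Lemma 2.2, the difference quotients of $w$ in these variables are locally equicontinuous in $\mathcal C$. This gives the derivatives and their equations.

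For $z\in\mathcal C$, the affine function $s'\mapsto\mathbb E_z[e^{-c_3\tau}(K-s'S_\tau/s)1_{\{S_\tau<K\}}]$ lies below $P(t,\cdot,v)$ and touches it at $s$. Therefore

$$D-w=K-(P-sP_s)=K\big(1-\mathbb E_z[e^{-c_3\tau}1_{\{S_\tau<K\}}]\big)\ge c\,\mathbb E_z\tau.\tag{3.1}$$

Let $Q$ be a cube of fixed small size about $z$. After discounting, $P(Z)$ is a martingale up to $\tau$ and $P(Z+he_t)$ is a supermartingale. The two agree when $Z\in\mathcal E$. By the Lipschitz bound, (2.2) and (3.1),

$$P(z)-P(z+he_t)\le Ch\,\mathbb P_z(\eta_Q<\tau)\le Ch\,\mathbb E_z\tau\le Ch\,D(z).$$

Finally, suppose that $\Theta$ vanishes at a point of $\mathcal C\cap\{y>0\}$. The strong maximum principle gives $\Theta=0$ on $\{s>K,\ y>0\}$ at all later times. Then $P=0$ there, which is false. ∎

Set $D=\Theta=0$ on $\mathcal E$. Then (3.1) holds throughout $\Omega$, and $D$ is nondecreasing in $x$.

On each horizontal plane, $(-\Theta,D)$ is the a.e. gradient of $w$. So, locally, $w$ is nondecreasing in a direction $(1,C_0,0)$, and $\ell$ is Lipschitz in $t$, uniformly in $y$. Since $b$ is nonincreasing in $v$, we may enlarge $C_0$ so that, near an edge point $z_0$,

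$$\{x-x_0>C_0(|t-t_0|+y)\}\subset\mathcal C.\tag{3.2}$$

**Lemma 3.2.** The function $w$ is locally Lipschitz in $\Omega$. If $z_0$ is an edge point, then on $Q_R(z_0)$

$$|w-f(z_0)y/\beta|\le CR\Big(R+\sup_{Q_{CR}(z_0)}D\Big).$$

*Proof.* Let a bar denote averaging in $(t,x)$ against a smooth probability density at scale $R$. Lemma 2.1, with product test functions that may equal $\varpi$ near $y=0$ in the $y$ variable, gives

$$\bar w'(y)=\frac1{y\varpi(y)}\int_0^y\varpi\,G,\qquad G=\overline{f1_{\mathcal C}}+\bar\Theta-(m_0+c_1y)\bar D-y\,\overline{D_x}+c_3\bar w.$$

For $y\le R$, integration by parts gives $|y\overline{D_x}|\le C\sup D$. Thus $|\bar w'|\le C$, and $w$ oscillates by at most $CR$ on cubes $Q_R$ centred on $\{y=0\}$. The interior gradient estimate now gives the Lipschitz bound.

At an edge point, use (3.2) to choose the density within distance $CR$ of $z_0$, with its support times $[0,R]$ contained in $\mathcal C$. Then $G=f(z_0)+O(R+\sup D)$. Both $\bar w(0)$ and $|w-\bar w|$ are $O(R\sup D)$, and the estimate follows. ∎

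**Lemma 3.3.** The functions $D$ and $\Theta$ are continuous on $\Omega$, and $\ell$ is continuous at $y=0$.

*Proof.* By convexity in $s$, the right derivative $D^+$ of $w$ in $x$ is upper semicontinuous. As $\Theta\le CD$, it suffices to show that $D^+=0$ on $\mathcal E$. This is clear if $x<\ell$. If $y>0$, it follows from interior regularity and $w\ge0$.

Translate an edge point to the origin and suppose that $a_0=D^+(0)>0$. Fix $\Lambda>0$. Start $Z$ at $(0,R,0)$, and let $\eta=R\wedge\eta_{Q_{\Lambda'R}(0)}$.

For the $\mathcal A_0$-diffusion, $Y_1$ has a gamma law and $X_1$ is conditionally Gaussian. So, for $\Lambda'$ large, the event

$$\{\eta=R,\ X_R<-\Lambda R,\ Y_R<R\}$$

has probability bounded below as $R\to0$.

By (3.1) and the strong Markov property, $D(0,R,0)\le\mathbb E D(Z_\eta)+CR$. The left side tends to $a_0$, while $D(Z_\eta)\le a_0+o(1)$. Hence $D(Z_\eta)\to a_0$ in probability.

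There is therefore a point $(R,x,y)$ with $x<-\Lambda R$, $y<R$ and $D\ge a_0/2$. Monotonicity of $D$ gives $w(R,0,y)\ge a_0\Lambda R/2$. For large $\Lambda$, this contradicts the Lipschitz bound.

Now suppose that $b(t_0,0+)<B(t_0)$. By the uniform Lipschitz bound on $\ell$ in $t$, we have $\mathcal E\subset\{y=0\}$ near the edge point $z_0$. The process spends no time on $\{y=0\}$, so $\mathcal Aw=f$ and $\mathcal AD=f_x\le0$ in a full neighbourhood of $z_0$. Since $D>0$ there for $y>0$, (2.1) gives $D(z_0)>0$. This is a contradiction. ∎

Lemmas 3.2 and 3.3 give, locally uniformly in the edge point,

$$w=f(z_0)\,y/\beta+o(R)\quad\text{on }Q_R(z_0).\tag{3.3}$$

In particular $f(z_0)\ge0$. This proves Theorem 1.

By continuity, (2.1) for $D$ and $\Theta$ now also holds up to the time of entry into $\mathcal E$.

## 4. A boundary Harnack principle at the edge

Let $z_0$ range over the edge points of a compact interval of free times. All estimates below are uniform in $z_0$. Translate $z_0$ to the origin and write

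$$Q_R=Q_R(0),\qquad f_0=f(0)>0,\qquad M(R)=\sup_{Q_R}D,\qquad a(R)=D(0,R,0).$$

By (3.3), for every $\varepsilon>0$ and all small $R$,

$$\overline{Q_R}\cap\{y\ge\varepsilon R\}\subset\mathcal C.\tag{4.1}$$

**Lemma 4.1.** There is $p<1$ such that $M(R)\ge cR^p$. For each $\varepsilon\in(0,1)$ and all small $R$,

$$D\ge c_\varepsilon M(R)\quad\text{on }\overline{Q_R}\cap\{y\ge\varepsilon R\}.\tag{4.2}$$

Moreover $M(2R)\le CM(R)$ and $cM(R)\le a(R)\le M(R)$.

*Proof.* Take $\max(0,1-\beta)<p<1$ and $\psi=y^p-\varepsilon|z|^p$. Near the origin, $\mathcal Ay^p\ge cy^{p-1}$ and $|\mathcal A|z|^p|\le Cy^{p-1}$. So $\mathcal A\psi\ge0$ if $\varepsilon$ is small.

By (4.1), the closure of the cone $\{\psi>0\}\cap Q_{R_0}$, minus its vertex, lies in $\mathcal C$ for a small fixed $R_0$. The maximum principle gives $D\ge c\psi$ there. Hence $M(R)\ge cR^p$.

Let $\Lambda=10C_0+10$ and $\Lambda'=\Lambda+1+5C_0$. By monotonicity of $D$ in $x$, (3.2) and Lemma 2.2,

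$$M(R)\le C\big(D(-2R,\Lambda R,0)+R\big).$$

Monotonicity of $w$ in the direction $(1,C_0,0)$ moves this bound to a later time:

$$RD(-2R,\Lambda R,0)\le w(-2R,(\Lambda+1)R,0)\le w(3R,\Lambda'R,0)\le\Lambda'R\,D(3R,\Lambda'R,0).$$

The last step uses $w(3R,0,0)=0$.

Lemma 2.2 bounds $D(3R,\Lambda'R,0)$ by $C(D(2R,\Lambda'R,R)+R)$. By (4.1) and an interior Harnack chain, this is at most $C_\varepsilon(D(z)+R)$ for every $z\in\overline{Q_R}$ with $y\ge\varepsilon R$. Since $R=o(M(R))$, we obtain (4.2), and doubling follows from it.

Finally, apply Lemma 2.2 in a cube of size $cR$ about $(0,R,0)$. With (4.2), it gives $M(R)\le Ca(R)$. ∎

The next lemma says that a path which escapes without exercise has a definite chance of escaping far from the degenerate plane.

**Lemma 4.2.** There is $\varepsilon>0$ with the following property. For small $R$ and $z\in\mathcal C\cap Q_R$, put $\eta=\eta_{Q_{2R}}$ and $\Pi(z)=\mathbb P_z(\eta<\tau,\ Y_\eta\ge\varepsilon R)$. Then

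$$\mathbb P_z(\eta<\tau)+R^{-1}\mathbb E_z[\eta\wedge\tau]\le C\,\Pi(z).$$

*Proof.* By (2.2), $\mathbb P_z(\eta<\tau)\le CR^{-1}\mathbb E_z[\eta\wedge\tau]$. Also $w(z)\ge0$, and $\mathcal Aw\ge f_0/2$ in $\mathcal C\cap Q_{2R}$. So (2.1) and (3.3) give

$$c\,\mathbb E_z[\eta\wedge\tau]\le\mathbb E_z[w(Z_\eta);\,\eta<\tau]\le C\varepsilon R\,\mathbb P_z(\eta<\tau)+CR\,\Pi(z),$$

with $C$ independent of $\varepsilon$. Choose $\varepsilon$ small and absorb the first term on the right. ∎

**Proposition 4.3.** There are $\alpha\in(0,1-p)$ and $q=q(z_0)>0$ such that

$$|\Theta-qD|\le CR^\alpha D\quad\text{on }Q_R.\tag{4.3}$$

*Proof.* Let $\operatorname{osc}(R)$ be the oscillation of the bounded function $\Theta/D$ on $\mathcal C\cap Q_R$. Let $q_-$ and $q_+$ be its infimum and supremum on $\mathcal C\cap Q_{4R}$.

One of $\Theta-q_-D$ and $q_+D-\Theta$ is at least $\frac12\operatorname{osc}(4R)D$ at the point $(3R,0,R)$. Call it $U$. It is nonnegative on $Q_{4R}$, vanishes on $\mathcal E$, and satisfies $|\mathcal AU|\le C$ in $\mathcal C$.

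By (4.1), (4.2) and the interior Harnack inequality,

$$U\ge c\operatorname{osc}(4R)M(R)-CR\quad\text{on }\overline{Q_{2R}}\cap\{y\ge\varepsilon R\}.$$

For $z\in\mathcal C\cap Q_R$, formula (2.1) and Lemma 4.2 now give

$$U(z)\ge\big(c\operatorname{osc}(4R)M(R)-CR\big)\Pi(z),\qquad D(z)\le CM(R)\,\Pi(z).$$

As $U\ge0$ and $M(R)\ge cR^p$, it follows that $U/D\ge c\operatorname{osc}(4R)-CR^{1-p}$. Therefore

$$\operatorname{osc}(R)\le(1-c)\operatorname{osc}(4R)+CR^{1-p},$$

and iteration gives (4.3).

At one fixed scale, positivity of $\Theta$ gives $\Theta\ge c\Pi\ge c'D$. Hence $q>0$. ∎

**Proof of Theorem 3.** By (4.3), in $Q_R$ the function $w$ is nonincreasing in the direction $(1,q-CR^\alpha,0)$ and nondecreasing in the direction $(1,q+CR^\alpha,0)$. Taking $R$ to be a large multiple of $|t|$ gives

$$|\ell(t,0)-qt|\le C|t|^{1+\alpha}.$$

This is uniform in the edge point. So $\ell(\cdot,0)=\log B$ is $C^{1,\alpha}$, with derivative $q=\lim\Theta/D>0$. Since $D=s(1+P_s)$, this is the formula for $B'$.

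For the last assertion, fix $\Lambda>0$ and let $z_1\in\partial\mathcal C$ tend to $z_0$, with $y_1>0$. By Lemma 3.2 and the interior Hölder estimate for the gradient, $|w_y|\le f_0/(4\beta)$ on $Q=Q_{2\varepsilon y_1}(z_1)$, for a fixed small $\varepsilon$. Since $w,D,\Theta\to0$, the equation gives $y\Delta w\ge f_0/2$ on $\mathcal C\cap Q$. Hence $U=w_y-\Lambda D$ satisfies

$$\mathcal AU=-\Delta w+O(1)\le-c/y_1\quad\text{on }\mathcal C\cap Q.$$

Monotonicity in $v$ means that $w_y\ge\omega D$, so $U\ge-o(1)$ on $Q$. Also $U=0$ on $\mathcal E\cap Q$. By (2.1) and (2.2),

$$U(z)\ge(c-o(1))\,y_1^{-1}\,\mathbb E_z[\tau\wedge\eta_Q]\ge0\quad\text{on }Q_{\varepsilon y_1}(z_1).$$

If $\delta\le r$, then $b$ is smooth for $v>0$ [JKO, Theorem 1.1], and this inequality gives $\ell_y\le-\Lambda$ at $z_1$. Thus $b_v\to-\infty$ as $(t,v)\to(t_0,0)$, while $b_t$ stays bounded.

Near the edge, the surface is therefore the graph of a function $v(t,s)$ over the $C^1$ domain $\{s\le B(t)\}$. The gradient of this function extends continuously by zero to $s=B(t)$. ∎

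## 5. The blow-up of the delta

Fix one free time. Pass to the frame moving with the edge, by replacing $x$ with $x-qt$. This replaces $m_0$ in $\mathcal A$ by $m_0-q$, which is the number $m$ of Theorem 4. In the new frame,

$$\ell(t,0)=o(t),\qquad |w_t|\le CR^\alpha a(R)\ \text{ on }Q_R.\tag{5.1}$$

Write $\zeta=x+iy=|\zeta|e^{i\vartheta}$, with $0\le\vartheta\le\pi$, and let

$$L=y\Delta+\beta\partial_y+m\partial_x,\qquad\Sigma=(-\infty,0]\times\{0\}.$$

Then $L^*(y^{\beta-1}\phi_0)=y^{\beta-1}\tilde L\phi_0$, where $\tilde L$ is $L$ with $m$ replaced by $-m$.

The function $|\zeta|^\lambda F(\vartheta)$ is annihilated by $L$ exactly when

$$F''+(\beta\cot\vartheta-m)F'+\lambda(\lambda+\beta+m\cot\vartheta)F=0.\tag{5.2}$$

In that case, substitution shows that $\tilde L$ annihilates $|\zeta|^{-\beta-\lambda}e^{-m\vartheta}F$.

The function $\mathcal G=|\zeta|^{-\beta}e^{m\vartheta}$ solves $L\mathcal G=0$. The outward flux of $y^\beta\nabla\mathcal G+my^{\beta-1}\mathcal Ge_x$ through any half-circle about the origin is $-N$. Green's formula therefore gives, for $\phi_0$ smooth with compact support in $\{y\ge0\}$,

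$$\int\mathcal G\,L^*(y^{\beta-1}\phi_0)=-N\phi_0(0).\tag{5.3}$$

**Lemma 5.1.** Let $\beta<1$, and let $\gamma$ be as in Theorem 4. There is a continuous function $\Phi=|\zeta|^\gamma F(\vartheta)$, smooth and positive off $\Sigma$, such that

$$L\Phi=0,\qquad \Phi(1)=1,\qquad F\asymp(\pi-\vartheta)^{1-\beta}.$$

For some $c_\Phi>0$ it satisfies

$$\int\Phi\,L^*(y^{\beta-1}\phi_0)=c_\Phi\int_0^\infty u^{\beta+\gamma-1}\phi_0(-u)\,du.\tag{5.4}$$

*Proof.* For $0<\lambda<1$, put

$$U_\lambda(\zeta)=\int_0^\infty u^{\beta+\lambda-1}\big(u^{-\beta}-\mathcal G(\zeta+u)\big)\,du .$$

This function is continuous and homogeneous of degree $\lambda$. It is a smooth solution off $\Sigma$, and $U_\lambda(1)>0$. Euler's beta integral and the reflection formula give

$$U_\lambda(-1)=\frac{\Gamma(1-\beta)\Gamma(\beta+\lambda)}{\Gamma(1+\lambda)}\Big(\frac{\sin\pi(\beta+\lambda)}{\sin\pi\lambda}-e^{\pi m}\Big).$$

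The ratio of sines decreases from $+\infty$ to $0$ on $(0,1-\beta]$. Hence $U_\lambda(-1)>0$ for $\lambda<\gamma$, and $U_\gamma(-1)=0$.

As $\lambda\to0$, $\lambda U_\lambda\to1$ uniformly on the unit half-circle. As $\lambda$ increases up to $\gamma$, a first zero in $0<\vartheta<\pi$ would be a double zero of a nonzero solution of (5.2), which is impossible. So $\Phi=U_\gamma/U_\gamma(1)$ is positive off $\Sigma$.

At the regular singular point $\vartheta=\pi$, the exponents of (5.2) are $0$ and $1-\beta$. Since $F(\pi)=0$, near $\pi$ the function $F$ is $(\pi-\vartheta)^{1-\beta}$ times a nonvanishing analytic function.

Finally, (5.3) and Fubini's theorem give (5.4), with $c_\Phi=N/U_\gamma(1)$. ∎

For $\beta\ge1$ we set $\gamma=0$ and $\Phi=F=1$.

**Proposition 5.2.** The functions $D(0,R\zeta)/a(R)$ are bounded on bounded sets as $R\to0$. They converge to $\Phi$ locally uniformly off $\Sigma$. In particular, $a$ is regularly varying at $0$ with index $\gamma$.

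*Proof.* **Compactness.** By Lemma 4.1, the functions $D_R=D(Rt,R\zeta)/a(R)$ are locally bounded. They satisfy $\mathcal A_RD_R=O(R^{1-p})$ in the rescaled continuation regions.

These regions eventually contain each compact set disjoint from $\mathbb R\times\Sigma$. This follows from (4.1), (5.1) and the bound $\ell(t,y)\le\ell(t,0)+|\omega|y$.

By Lemma 2.2, subsequences converge locally uniformly off $\mathbb R\times\Sigma$. Let $U\ge0$ be a limit. It does not depend on $t$, because

$$\partial_tD_R=\partial_x\big[w_t(R\,\cdot)/a(R)\big]\to0$$

in distributions, by (5.1). Identity (2.1) passes to the limit. Thus $LU=0$ off $\Sigma$ in that sense, including on the positive axis, and $U(1)=1$.

**Upper bound.** We claim that, for every $d>0$,

$$U/\Phi\le C\,(U/\Phi)(id)\quad\text{on }\{|\zeta|\le d\}\setminus\Sigma.\tag{5.5}$$

For $\beta\ge1$ this follows from (4.2).

Let $\beta<1$ and $x_1\in[-1,-\frac12]$. On the box $\{|t|<\frac14,\ |x-x_1|<\frac14,\ 0<y<y_1\}$, consider

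$$\psi=y^{1-\beta}-Ay+t^2+(x-x_1)^2 .$$

Take $A$ large and $Ay_1^\beta=\frac12$. For small $R$, we have $\mathcal A_R\psi\le-1$ and $\psi\ge0$. On every face except the bottom, $\psi\ge c$, and on the bottom $D_R=0$. The maximum principle in the continuation part of the box gives $D_R(0,x_1,y)\le Cy^{1-\beta}$.

Apply this at scale $dR$ and use (4.2). We get (5.5) on $|\zeta|=d$, and we see that $U\to0$ on $\Sigma\setminus\{0\}$. To extend the bound inside, apply (2.1) to

$$C(U/\Phi)(id)\,\Phi+\varepsilon\mathcal G-U,$$

which is positive near the origin, and let $\varepsilon\to0$.

**Lower bound.** Let $\tilde U\ge0$ be any solution off $\Sigma$ that is bounded on bounded sets. We claim that

$$\tilde U/\Phi\ge c\,(\tilde U/\Phi)(id)\quad\text{on }\{|\zeta|\le d\}\setminus\Sigma.\tag{5.6}$$

By scaling, take $d=1$ and $\tilde U(i)=1$. The interior Harnack inequality gives $\tilde U\ge c_\varepsilon$ on $\{|\zeta|\le3,\ y\ge\varepsilon\}$.

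If $\beta\ge1$, the process never hits $\Sigma$, and (2.3) gives (5.6).

If $\beta<1$, (2.3) gives $\tilde U\ge c$ near $\zeta=1$. Near $\zeta=-1$, compare $\tilde U$ with a small multiple of

$$y^{1-\beta}+Ay-(x-x_1)^2$$

on $\{|x-x_1|<\frac14,\ 0<y<y_1\}$. This function is a subsolution for $A$ large. For $y_1$ small, it is nonpositive on the bottom and the sides. Thus $\tilde U\ge c\Phi$ on the unit half-circle. Since $\Phi=0$ on $\Sigma$, (2.1) extends this inequality inside.

**Conclusion.** Evaluating (5.6) for $U$ at $\zeta=1$ bounds $(U/\Phi)(id)$ for $d\ge1$. By (5.5), $U/\Phi$ is bounded. Let $c_-$ and $c_+$ be its infimum and supremum.

Apply (5.6) to $U-c_-\Phi$ and to $c_+\Phi-U$, with $d$ large. For any $\zeta,\zeta'\notin\Sigma$, we get

$$\big((U/\Phi)(\zeta)-c_-\big)+\big(c_+-(U/\Phi)(\zeta')\big)\ge c\,(c_+-c_-).$$

The left side has infimum $0$. Hence $c_+=c_-$, and $U=\Phi$. ∎

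## 6. Proof of Theorem 4

We work at time $0$ and write $\ell(y)=\ell(0,y)$.

The gap $g(y)=-\ell(y)-\omega y$ is nondecreasing, and $g(0+)=0$ by Lemma 3.3. By (4.1), $g(y)/y\to\infty$, so $-\ell(y)\sim g(y)$. Put

$$h(R)=\sup\{y:g(y)\le R\},\qquad k(R)=h(R)/R .$$

Then $k>0$ and $k\to0$.

Lemma 2.1 holds at each fixed time, because $w_t$ is continuous and $\ell$ is Lipschitz in $t$. It says that $Lw=f_01_{\mathcal C}+\mathcal R$ weakly, where

$$\mathcal R=(f-f_0)1_{\mathcal C}-w_t-c_1yw_x+c_2yw_y+c_3w .$$

By (5.1) and Lemmas 3.2 and 4.1, $|\mathcal R|\le CR^\alpha a(R)$ for $|\zeta|\le R$. Testing with $-\phi_x$ gives

$$\int D\,L^*\phi=f_0\int_0^\infty\phi(\ell(y),y)\,dy-\int\mathcal R\,\phi_x.\tag{6.1}$$

The set $\mathcal E$ contains a neighbourhood of each point of $\Sigma\setminus\{0\}$. Near those points, therefore, $\phi$ need only be smooth in $\{y>0\}$.

### The relation between the boundary and the delta

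**Lemma 6.1.** As $R\to0$,

$$\frac{a(R)}{f_0}\sim\begin{cases}k/(\beta-1),&\beta>1,\\[2pt] k\log(1/k),&\beta=1,\\[2pt] (\beta+\gamma)\,k^\beta/(\beta c_\Phi),&\beta<1.\end{cases}$$

*Proof.* In the three cases, in this order, let

$$j(y)=1,\ \ \log(1/y),\ \ y^{\beta-1},\qquad (c_\beta,\nu)=(\beta-1,\,1),\ \ (1,\,1),\ \ (c_\Phi,\,\beta+\gamma).$$

Take $\phi=\chi(-x)\chi_0(y)j(y)$, where $\chi\in C_c^\infty(0,\infty)$ and $\chi_0$ is a cutoff equal to $1$ near $0$. Since $(yj)''=\beta j'$, both $L^*\phi$ and $\phi_x$ are integrable. Moreover

$$\int\Phi\,L^*\phi=c_\beta\int_0^\infty\chi(u)u^{\nu-1}\,du.$$

This follows by direct integration if $\beta\ge1$, and from (5.4) if $\beta<1$.

Insert $\phi(\cdot/R)$ in (6.1) and divide by $Ra(R)$. The last term is $O(R^\alpha)$. The left side converges to $\int\Phi L^*\phi$, by Proposition 5.2 and dominated convergence. On the relevant part of the free boundary, $y=o(R)$ and $-\ell\sim g$. Approximating $1_{(1/2,1]}$ from above and below by functions $\chi$, we obtain

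$$f_0\int_{h(R/2)}^{h(R)}j(y/R)\,dy\sim\frac{c_\beta}\nu(1-2^{-\nu})\,Ra(R).$$

Apply this at $R_n=2^{-n}R$ and sum over $n\ge0$. On the $n$-th interval, $j(y/R)/j(y/R_n)$ equals $1$, $1+n\,o(1)$ and $2^{n(1-\beta)}$ in the three cases. The ratio $a(R_n)/a(R)$ is at most $1$ and tends to $2^{-n\gamma}$. Dominated convergence gives

$$f_0\int_0^{k(R)}j(u)\,du\sim\frac{c_\beta}{\nu}\,a(R),$$

which is the claim. ∎

It follows that $h$ is regularly varying with index $1+\gamma/\beta$. Consequently

$$y/g(y)\sim k(g(y)).\tag{6.2}$$

### A differential relation across scales

Fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$ and $\int\psi=1$. Put

$$\psi_R=\psi\Big(\log\frac{|\zeta|}R\Big),\qquad\chi_R=\int_{\log(|\zeta|/R)}^\infty\psi,\qquad\Psi=y^{\beta-1}|\zeta|^{-\beta-\gamma}e^{-m\vartheta}F(\vartheta).$$

The function $\Psi$ is homogeneous of degree $-1-\gamma$, and $L^*\Psi=0$ in $\{y>0\}$. Define

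$$J(R)=\int D\,L^*(\chi_R\Psi),$$

with $L^*$ computed pointwise. The integrand is supported where $|\zeta|\asymp R$. Proposition 5.2 and a computation in polar coordinates give

$$J(R)\sim N_*R^{-\gamma}a(R),\qquad N_*=\int_0^\pi(\beta+2\gamma+m\cot\vartheta)\,F^2e^{-m\vartheta}\sin^\beta\vartheta\,d\vartheta.\tag{6.3}$$

If $\beta\ge1$, then $N_*=e^{-\pi m}N$. If $\beta<1$, multiply (5.2) by $Fe^{-m\vartheta}\sin^\beta\vartheta$ and integrate by parts. This gives

$$N_*=\int_0^\pi\big(\gamma F^2+\gamma^{-1}F'^2\big)e^{-m\vartheta}\sin^\beta\vartheta\,d\vartheta>0 .$$

Let a dot denote $R\,d/dR$. Since $\dot\chi_R=\psi_R$, identity (6.1) gives

$$\dot J=f_0\int(\psi_R\Psi)(\ell(y),y)\,dy+O\big(R^{\alpha-\gamma}a(R)\big).\tag{6.4}$$

### The case $\beta<1$

By Lemma 5.1, $\Psi\le C|\zeta|^{-1-\gamma}$ near the negative axis. So the integral in (6.4) is $O(R^{-\gamma}k(R))$. By Lemma 6.1 and (6.3),

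$$|\dot J|/J\le C\big(a(R)^{1/\beta-1}+R^\alpha\big).$$

Regular variation gives $a(R)\le R^{\gamma/2}$ for small $R$. The right side is therefore integrable for $dR/R$ near $0$, and $J$ has a finite positive limit.

Thus $a\sim A_2R^\gamma$. By Lemma 6.1, $h\sim cR^{(\beta+\gamma)/\beta}$ for some $c>0$. Now (6.2) proves (iii).

### The case $\beta>1$

For every $\beta\ge1$, the function $k$ is slowly varying. On the part of the free boundary that contributes to (6.4),

$$\pi-\vartheta\sim k(R),\qquad \Psi\sim e^{-\pi m}k(R)^{\beta-1}/g(y).$$

The image of $dy/h(R)$ under $y\mapsto g(y)/R$ converges vaguely to Lebesgue measure. The error term in (6.4) is $O(R^{\alpha/2}k^\beta)$. Hence $\hat J=J/(f_0N_*)$ satisfies

$$\hat J\sim a/f_0,\qquad\dot{\hat J}\sim k^\beta/N.\tag{6.5}$$

If $\beta>1$, then $(\beta-1)\hat J\sim k$ by Lemma 6.1. Therefore

$$R\frac{d}{dR}\big((\beta-1)\hat J\big)^{1-\beta}\to-\frac{(\beta-1)^2}N,\qquad\text{so}\qquad k^{1-\beta}\sim\frac{(\beta-1)^2}N\log\frac1R .$$

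By (6.2), $\log g(y)\sim\log y$. Part (i) now follows from (6.2) and Lemma 6.1.

### The case $\beta=1$

Here (6.5) is not precise enough, and we use a second adjoint solution. Let

$$F_1(\vartheta)=\int_0^\vartheta\frac{e^{mu}-\cos u}{\sin u}\,du .$$

This function is smooth at $0$, and $F_1(\pi-\varepsilon)=N(\log(1/\varepsilon)+H)+o(1)$. It satisfies

$$(\sin\vartheta\,F_1')'-m\sin\vartheta\,F_1'=\sin\vartheta+m\cos\vartheta.$$

This equation says that $\Psi_R=\Psi\cdot(\log(|\zeta|/R)+F_1)$ solves $L^*\Psi_R=0$. Put

$$J_1(R)=\int D\,L^*(\chi_R\Psi_R).$$

By Proposition 5.2 and the evenness of $\psi$, the ratio $J_1/a$ tends to

$$\int_0^\pi e^{-m\vartheta}\big[(\sin\vartheta+m\cos\vartheta)F_1-\sin\vartheta\big]d\vartheta=\int_0^\pi\frac{(1-e^{-\pi m})\cos\vartheta+e^{-m(\pi-\vartheta)}-e^{-m\vartheta}}{\sin\vartheta}\,d\vartheta .$$

Here we integrated by parts, using the primitive $-(e^{-m\vartheta}\cos\vartheta+e^{-\pi m})$. The last integrand is odd about $\pi/2$. Hence $J_1=o(J)$.

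Let $\lambda=\log(1/k)$. By (6.1),

$$\dot J_1+J=f_0\int(\psi_R\Psi_R)(\ell(y),y)\,dy+O(R^\alpha a).$$

In this integral, $F_1=N(\lambda+H)+o(1)$. The term $\log(|\zeta|/R)$ contributes $o(k)$, by the vague convergence above and the evenness of $\psi$. Comparing with (6.4) and (6.5), we get

$$J+\dot J_1=N\big(\lambda+H+o(1)\big)\dot J.\tag{6.6}$$

Let $\Lambda=\log(1/\hat J)$. Since $\hat J\sim k\lambda$, we have $\lambda=\Lambda+\log\Lambda+o(1)$.

Divide (6.6) by $J$, and integrate for $dR/R$ from $R$ to a small fixed $R_0$. The term $\dot J_1/J$ contributes $o(\Lambda)$. Indeed, it equals $(J_1/J)^{\textstyle\cdot}+(J_1/J)\,\dot J/J$, where $J_1/J\to0$ and $\dot J>0$. Thus

$$\log\frac1R=N\Big(\frac{\Lambda^2}2+\Lambda\log\Lambda+(H-1)\Lambda\Big)+o(\Lambda)=\frac N2(\lambda+H-1)^2+o(\lambda).$$

Hence $\lambda=\sqrt{(2/N)\log(1/R)}+1-H+o(1)$. Since $a\sim f_0\lambda e^{-\lambda}$, this is the law for $a$.

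For $R=g(y)$, (6.2) gives $g(y)\sim ye^\lambda$, and so

$$\log\frac1y=\log\frac1R+\lambda+o(1)=\frac N2\Big(\lambda+H-1+\frac1N\Big)^2+o(\lambda).$$

Solving for $\lambda$ gives the law for $g$. Theorem 4 is proved. ∎

## 7. Proof of Theorem 2

If $\delta\le r$, every time is free because $B<K$. So let $\delta>r$, and put

$$s_*=rK/\delta<K,\qquad\xi=\log(s/s_*).$$

Then $rK-\delta s=-rK(e^\xi-1)$, and $B\le s_*$ by Theorem 1.

### No pinning when $\delta<\delta_*$

Suppose that some time is pinned. Then $B=s_*$ at all later times. We work on a compact interval in the interior of the pinned times.

Use the coordinates of Section 2, translated so that $\xi=x+\omega y$. The edge is then $\{\zeta=0\}$, and $f=-c_4\xi+O(|\zeta|^2)$ with $c_4>0$.

Lemma 2.2, applied from a slightly earlier edge point, gives $w\le C|\zeta|^2$.

Next suppose that a point $z\in\mathcal C$ has $\xi=-\Lambda y$, with $\Lambda$ large and $y$ small. On $Q_{y/2}(z)$ we have $f\ge c\Lambda y$. We also have $w\le Cy^2$ there, by monotonicity in $x$. Then (2.4) bounds $\Lambda$. Since also $b\le s_*$, it follows that

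$$|\ell(t,y)|\le Cy\quad\text{for small }y.\tag{7.1}$$

Take $m=m_0$ in $L$, and put $\Psi_0=y^{\beta-1}|\zeta|^{-\beta}e^{-m_0\vartheta}$, so that $L^*\Psi_0=0$. Apply Lemma 2.1 with

$$\phi=\chi_0(t)\,\partial_x^2\big[(\chi_{R_0}-\chi_R)\Psi_0\big].$$

Here $\chi_0\ge0$ is a nonzero time cutoff, $\chi_R$ is as in Section 6, $R_0$ is small and fixed, and $R\to0$.

The left side, $\int w\mathcal A^*\phi$, stays bounded because $w\le C|\zeta|^2$. Indeed, $L^*\phi$ is supported on two annuli, where it is $O(y^{\beta-1}|\zeta|^{-\beta-3})$. The other terms of $\mathcal A^*\phi$ are $O(y^{\beta-1}|\zeta|^{-\beta-2})$.

On the right side, integrate by parts twice in $x$ and use (7.1). The result is

$$-c_4\iint\chi_0(t)\,\big[(\chi_{R_0}-\chi_R)(\Psi_0-\xi\,\partial_x\Psi_0)\big](\ell(t,y),y)\,dy\,dt+O(1).$$

A direct computation gives

$$\Psi_0-\xi\,\partial_x\Psi_0=\frac{\Psi_0}{\sigma^2|\zeta|^2}\Big(v^2+2(\delta-r-\rho\sigma)\,\xi v+(\sigma^2+2\kappa\theta)\,\xi^2\Big).$$

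For $r<\delta<\delta_*$, this quadratic form is positive definite. By (7.1), the whole expression is then at least $c/y$ on the free boundary. The right side therefore tends to $-\infty$, which is a contradiction.

### Pinning when $\delta\ge\delta_*$

We use the original time unit and write $\mathcal L$ for the generator of $(\xi,V)$. We build a local supersolution that vanishes at $(\xi,v)=(0,0)$.

First let $\delta=\delta_*$. Put

$$\mu=\kappa\theta,\qquad d=(\sigma^2+2\mu)^{-1/2},\qquad u=\xi+dv,\qquad n=\frac{1+2\rho\sigma d+\sigma^2d^2}{2d}>0 .$$

In the coordinates $(u,v)$, the operator $\mathcal L$ equals

$$\mathcal L_0=v\Big(dn\,\partial_u^2+(n-d\mu)\,\partial_u\partial_v+\frac{\sigma^2}2\partial_v^2\Big)-n\,\partial_u+\mu\,\partial_v$$

plus $v$ times a constant vector field. We have $\mathcal L_0u^2=-2n\xi$, and

$$\mathcal L_0\Big(u^2v+\frac\mu{3n}u^3\Big)=2dn\,v^2,$$

$$\mathcal L_0(uv^2)=(\sigma^2+2\mu)\,uv+(n-2d\mu)\,v^2,$$

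$$\mathcal L_0u^3=6dn\,uv-3n\,u^2 .$$

So $\mathcal L_0$ maps the span of $u^3,u^2v,uv^2$ onto the space of quadratic forms. We can therefore choose $a_1,a_2,a_3$ so that

$$W=\frac{rK}{2n}(1+a_1u+a_2v)\big((u+a_3v^2)^+\big)^2$$

satisfies, on $\{u+a_3v^2>0\}$,

$$(\mathcal L-r)W+rK(e^\xi-1)=-(u^2+v^2)+O(|u|^3+v^3).$$

On the complementary set near the origin, $W=0$ and $\xi\le0$. Hence, near the origin, $W$ is $C^{1,1}$, nonnegative and nondecreasing in $\xi$, and almost everywhere

$$(\mathcal L-r)W\le-rK(e^\xi-1).\tag{7.2}$$

Increasing $\delta$ only lowers the drift of $\xi$. So (7.2) holds for all $\delta\ge\delta_*$.

Take a small box $O=\{|\xi|<\varepsilon,\ 0\le v<\varepsilon\}$, with $s_*e^{2\varepsilon}<K$. As $t\uparrow T$, $w\to0$ uniformly near $\overline O$.

There is $\varepsilon'>0$ such that $W\ge c>0$ on the part of the relative boundary $\partial O$ where $\xi\ge-\varepsilon'$. On the rest of $\partial O$, (2.4) gives $w=0$ for $t$ near $T$. Thus $w\le W$ on $\partial O$ for $t$ near $T$.

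Let $\eta=\tau\wedge\eta_O$. Itô's formula applies to $W$ after mollification in $\xi$. With (7.2), it gives, for $t$ near $T$ and any starting point in $O$,

$$w=\mathbb E\Big[e^{-r\eta}w(Z_\eta)-\int_0^\eta e^{-rt'}(rK-\delta S_{t'})\,dt'\Big]\le W .$$

At $\xi=v=0$ this says $w=0$. Hence $B(t)=s_*$. ∎
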